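\documentclass[10pt, a4paper]{amsproc}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\divisible}{\mathrm{div}}
\newcommand{\tor}{\mathrm{tor}}
\newcommand{\Kbar}{\overline{K}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\DeclareMathOperator{\Gal}{Gal}

\begin{document}

\title[Kummer-faithfulness and homotheties]{A short proof that almost all fields $\Kbar(\sigma)$ are Kummer-faithful}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Asayama proved that the fixed field of almost every finite tuple in the absolute Galois group of a number field is Kummer-faithful.
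We give a short proof which treats tori and abelian varieties together.
Besides classical facts, its only input is Serre's theorem on homotheties; the rest is linear algebra over finite fields and Fubini's theorem.
The same proof works over every finitely generated field of characteristic zero, and so confirms a conjecture of Asayama.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the divisibility of rational points over the fixed field of finitely many random Galois automorphisms.
Let $K$ be a field of characteristic zero, $\Kbar$ an algebraic closure, and $G_K = \Gal(\Kbar / K)$.
For $\sigma = (\sigma_1, \ldots, \sigma_e) \in G_K^e$, we write $\Kbar(\sigma)$ for the subfield of $\Kbar$ fixed by all the $\sigma_i$.
The words \textit{almost all} refer to the Haar probability measure $\mu$ on $G_K^e$.
For an abelian group $B$, we put $B_\divisible = \bigcap_{k \ge 1} k B$.

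\begin{definition}[{\cite[Definition~1.5]{Mochizuki}, \cite[Definition~6.1]{HMT}}]
The field $K$ is \textit{Kummer-faithful} if $A(L)_\divisible = 0$ whenever $L / K$ is finite and $A$ is a semiabelian variety over $L$.
If this is required only of tori, or only of abelian varieties, then $K$ is called \textit{torally Kummer-faithful}, or \textit{AVKF}, respectively.
\end{definition}

These notions come from anabelian geometry.
For $K$ finitely generated over $\QQ$ and $e \ge 2$, Jarden and Petersen~\cite[Theorem~1.3~(ii)]{JP22} showed that almost all fields $\Kbar(\sigma)$ are AVKF.
Asayama and Taguchi~\cite{AT} studied the largest subfield of $\Kbar(\sigma)$ that is Galois over $K$.
Asayama then conjectured that almost all $\Kbar(\sigma)$ are Kummer-faithful for every such $K$ and every $e \ge 1$~\cite[Conjecture~1.3]{Asayama}, and he settled the number field case.
Our purpose is to give a simpler proof of his result.

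\begin{theorem}[{Asayama~\cite[Theorem~1.4]{Asayama}}]\label{thm-main}
Let $K$ be a number field and $e \ge 1$.
Then, for almost all $\sigma \in G_K^e$, all finite extensions of $\Kbar(\sigma)$ are Kummer-faithful.
In particular, they are torally Kummer-faithful and AVKF.
\end{theorem}

The proof uses so little about $K$ that it also yields the conjecture.

\begin{corollary}\label{cor-fg}
Theorem~\textup{\ref{thm-main}} holds for every finitely generated field $K$ over $\QQ$.
\end{corollary}

\begin{remark}
The proof in~\cite{Asayama} consists of two separate arguments.
The one for tori combines a matrix computation with results of~\cite{AT} and a theorem of Perucca, Sgobba, and Tronto on Kummer extensions.
The one for abelian varieties uses the maximality of Kummer extensions of simple abelian varieties, Serre's criterion for the independence of Galois representations, a finiteness theorem of Jacobson and Jarden~\cite{JJ}, and Zywina's lower bound~\cite{Zywina} for the probability of fixing a point of order $\ell$.
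That bound rests in turn on Serre's description of the Galois image modulo $\ell$ by reductive groups and on point counts over finite fields.
None of these results is quoted below.
From Serre's work on the Galois image we keep only the existence of homotheties, which is our one deep input beyond the classical theorems.
\end{remark}

\begin{remark}
Several ideas are borrowed.
Choosing, in a given coset, a Frobenius element with as many distinct eigenvalues as possible is a device of Zywina~\cite[Section~3]{Zywina}, who also uses homotheties to produce the eigenvalue $1$.
A related extremal choice appears in Chen's work~\cite{Chen} in positive characteristic.
The reduction by Weil restriction and countability follows~\cite{JP22}, and Lemma~\ref{lem-indep}~(1) is a form of the lemma of Sah familiar from Kummer theory (cf.~\cite{Ribet}).
As in~\cite{Asayama}, the proof ends with a vanishing product over primes.
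What we add is the observation that the extremal Frobenius element can replace the algebraic groups altogether, and that independence is needed only on the group of homotheties, where it is elementary.
\end{remark}

The proof has two steps.
In Section~\ref{sec-diag}, we show that almost every $\sigma \in G_K$ is diagonalizable on the $\ell$-torsion for a set of primes $\ell$ with $\sum 1 / \ell = \infty$.
In Section~\ref{sec-KF}, we fix such a $\sigma$ and multiply it by a random $h \in G_K$ acting on the torsion as a homothety.
At each large prime of this set, independently and with probability at least $1 / \ell$, the product $h \sigma$ fixes no $\ell$-division point of a given point of infinite order.
Corollary~\ref{cor-fg} is proved in Section~\ref{sec-cor}.

\section{Proof for the diagonalizability}\label{sec-diag}

\subsection{Review of properties of tori and abelian varieties}\label{sec-review}

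Let $K$ be a number field and $A \neq 0$ a torus or an abelian variety over $K$, written additively.
The letter $\ell$ always denotes a prime number.
Let $d$ be the rank of the Tate module $T_\ell A$, so that $A[\ell] \cong \FF_\ell^d$.
For a ring $R$, we write $R^{\times k}$ for the group of $k$-th powers in $R^\times$.
We use the following three facts about $A$.

\begin{itemize}
\item[(H)] \textit{Homotheties.}
There is an integer $c \ge 1$ such that, for every $u \in \widehat{\ZZ}^{\times c}$, some element of $G_K$ acts on $A(\Kbar)_\tor$ as multiplication by $u$.

\item[(F)] \textit{Frobenius elements.}
Let $\phi \in G_K$ be a Frobenius element at a place of good reduction, of residue characteristic $p_\phi$.
There is a monic polynomial $f_\phi \in \ZZ[X]$ such that, for all $\ell \neq p_\phi$, the action of $\phi$ on $T_\ell A \otimes \QQ_\ell$ is semisimple with characteristic polynomial $f_\phi$.
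For each $\ell$, these elements $\phi$ with $p_\phi \neq \ell$ are dense in $G_K$.

\item[(M)] \textit{Mordell--Weil.}
A point of infinite order in $A(K)$ lies in $\ell A(K)$ for only finitely many $\ell$.
\end{itemize}

The density in (F) is Chebotarev's theorem.
For abelian varieties, (H) is Serre's theorem~\cite{Serre86} (see~\cite[Th\'eor\`eme~3]{Wintenberger}), the first part of (F) is due to Weil (see~\cite{Tate}), and (M) holds because $A(K)$ is finitely generated.

For a torus split by a finite extension $L / K$, we have $T_\ell A = X_*(A) \otimes \ZZ_\ell(1)$, where $X_*(A)$ is the cocharacter lattice.
Thus (H) holds because the cyclotomic character of $G_L$ has open image, and $\phi$ acts as a power of $p_\phi$ times an integer matrix of finite order.
For (M), take a coordinate $a \in L^\times$ of the point which is not a root of unity.
It is an $S$-unit for some finite set $S$ of places, and all its roots in $L$ lie in the finitely generated group of $S$-units.

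\subsection{Estimating the measure}

Fix $c$ as in (H), and set
\[ E_\ell = \{\sigma \in G_K \mid \sigma \text{ is diagonalizable on } A[\ell] \text{ with all eigenvalues in } \FF_\ell^{\times c}\}. \]
This set is open, closed, and stable under conjugation.
The point of the next proposition is that $\delta$ does not depend on $U$.

\begin{proposition}\label{prop-coset}
There is a constant $\delta > 0$ with the following property.
For every coset $U$ of an open normal subgroup $N$ of $G_K$, there is a set $\Lambda$ of primes such that $\sum_{\ell \in \Lambda} 1 / \ell = \infty$ and
\[ \mu(E_\ell \cap U) \ge \delta \mu(U) \quad \text{for all } \ell \in \Lambda. \]
\end{proposition}

\begin{proof}
Choose $n \ge 1$ such that $\zeta^n = 1$ for every root of unity $\zeta$ of degree at most $d^2$ over $\QQ$.
Put $r = c \, n \, d!$ and $\delta = 1 / (d^2 \, d! \, r^d)$.

\smallskip
\textit{Step 1: the choice of $\Lambda$.}
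For a Frobenius element $\phi$, let $g_\phi \in \ZZ[X]$ be the monic polynomial with simple roots whose roots are the $n$-th powers of those of $f_\phi$.
By (F), $g_\phi(\phi^n)$ kills $T_\ell A$, and hence $A[\ell]$, for $\ell \neq p_\phi$.
Fix a Frobenius element $\phi \in U$ for which $m = \deg g_\phi$ is as large as possible.
By density, each element of $U$ agrees on $A[\ell]$ with a Frobenius element in $U$ of residue characteristic different from $\ell$.
Therefore, for every $\ell$ and every $y \in U$,
\begin{equation}\label{eq-max}
\text{the minimal polynomial of $y^n$ on $A[\ell]$ has degree at most $m$.}
\end{equation}

Let $\beta_1, \ldots, \beta_m$ be the roots of $g_\phi$.
A quotient of two roots of $f_\phi$ has degree at most $d^2$, so the choice of $n$ ensures that $\beta_i / \beta_j$ is not a root of unity for $i \neq j$.
Put $s = n [G_K : N]$.
Let $F$ be the splitting field of $f_\phi(X^r)$ over $\QQ$; it contains the $r$-th roots of unity.
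Let $\Lambda$ consist of the primes $\ell \nmid r p_\phi$ that split completely in $F$ and are coprime to the nonzero algebraic integers
\begin{equation}\label{eq-diff}
\beta_i^{k s} - \beta_j^{k s} \qquad (i \neq j, \ 1 \le k \le d^2).
\end{equation}
This set has positive Dirichlet density, so $\sum_{\ell \in \Lambda} 1 / \ell = \infty$.

Fix $\ell \in \Lambda$ and reduce modulo a prime of $F$ above $\ell$.
We find that $r$ divides $\ell - 1$, that the eigenvalues of $\phi$ on $A[\ell]$ lie in $\FF_\ell^{\times r}$, and that the $\beta_i$ remain distinct.
Hence
\[ A[\ell] = V_1 \oplus \cdots \oplus V_m, \]
where $V_i \neq 0$ is the $\beta_i$-eigenspace of $\phi^n$.
Each $V_i$ is stable under $\phi$.
Define
\begin{align*}
C &= \{x \in N \mid x V_i = V_i \text{ for all } i\}, \\
C' &= \{x \in C \mid \det(x|_{V_i}) \in \FF_\ell^{\times r} \text{ for all } i\}, \\
Y &= \{y \in \phi C' \mid y^n \text{ acts on } V_1, \ldots, V_m \text{ by $m$ distinct scalars}\}.
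\end{align*}
Then $C$ and $C'$ are open subgroups, $[C : C'] \le r^d$, and $Y \subset \phi C' \subset U$.

\smallskip
\textit{Step 2: $\mu(Y) \ge \mu(C') / d^2$.}
The element $z = \phi^s$ lies in $C'$ and is a scalar on each $V_i$.
For $y \in \phi C'$, the element $(y z^k)^n$ therefore acts on $V_i$ as $\beta_i^{k s} y^n$.
Let $a, b \in \overline{\FF}_\ell^\times$ be eigenvalues of $y^n$ on $V_i$ and $V_j$ respectively, with $i < j$.
Since the numbers~\eqref{eq-diff} are nonzero in $\FF_\ell$, the equality $a \beta_i^{k s} = b \beta_j^{k s}$ holds for at most one $k$ with $0 \le k < d^2$.
There are fewer than $d^2$ choices of $(i, a, j, b)$.
So for some $k$ in this range, the minimal polynomials of $(y z^k)^n$ on $V_1, \ldots, V_m$ are pairwise coprime.
Their product is then the minimal polynomial on $A[\ell]$, and~\eqref{eq-max} forces all $m$ of them to be linear.
Thus $y z^k \in Y$, and $\phi C'$ is covered by $d^2$ translates of $Y$.

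\smallskip
\textit{Step 3: $Y \subset E_\ell$.}
Let $y \in Y$.
It is semisimple on $A[\ell]$, because $y^n$ is and $\ell \nmid n$.
Let $a \in \overline{\FF}_\ell^\times$ be an eigenvalue of $y$ on $V_i$, put $d_i = \dim V_i$, and write $\det(y|_{V_i}) = w^r$ with $w \in \FF_\ell^\times$.
As $y^n$ is the scalar $a^n$ on $V_i$, we have $a^{n d_i} = w^{r n}$, that is,
\[ a = \zeta \, w^{r / d_i} \quad \text{with } \zeta^{n d_i} = 1. \]
Both factors lie in $\FF_\ell^{\times c}$, since $c n d_i$ divides $r$ and $r$ divides $\ell - 1$.

\smallskip
\textit{Step 4: conjugating $Y$.}
Let $x$ run over a set of representatives of $N / C$.
The sets $x Y x^{-1}$ are contained in $E_\ell \cap U$.
If $y \in x Y x^{-1}$, then $(x V_1, \ldots, x V_m)$ is an ordering of the eigenspaces of $y^n$, and this ordering determines $x C$.
Hence no $y$ lies in more than $m! \le d!$ of these sets, and
\[ \mu(E_\ell \cap U) \ge \frac{[N : C] \, \mu(Y)}{d!} \ge \frac{[N : C] \, \mu(C)}{d^2 \, d! \, r^d} = \delta \mu(U). \qedhere \]
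\end{proof}

\subsection{Conclusion}

\begin{proposition}\label{prop-diag}
For almost all $\sigma \in G_K$, the sum $\theta(\sigma) = \sum_{\ell \,:\, \sigma \in E_\ell} 1 / \ell$ is infinite.
\end{proposition}

\begin{proof}
Otherwise the closed set $B = \{\sigma \mid \theta(\sigma) \le t\}$ has positive measure for some integer $t$.
Choose an open set $O \supset B$ with $\mu(O \smallsetminus B) \le \delta \mu(B) / 2$.
By compactness, $B N \subset O$ for some open normal subgroup $N$.
Then at least one of the cosets $U$ of $N$ that make up $B N$ satisfies $\mu(U \smallsetminus B) \le \delta \mu(U) / 2$.
With $\Lambda$ as in Proposition~\ref{prop-coset}, we get $\mu(E_\ell \cap B) \ge \delta \mu(U) / 2$ for all $\ell \in \Lambda$.
This gives the contradiction
\[ t \ge \int_B \theta \, d\mu = \sum_\ell \frac{\mu(E_\ell \cap B)}{\ell} = \infty. \qedhere \]
\end{proof}

\section{Proof for the Kummer-faithfulness}\label{sec-KF}

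\subsection{Reduction step}

Theorem~\ref{thm-main} comes down to a statement about a single point.

\begin{proposition}\label{prop-point}
Let $A$ be a torus or an abelian variety over a number field $K$, and let $P \in A(K)$ be nonzero.
Then
\[ D(P) = \{\sigma \in G_K \mid P \in A(\Kbar(\sigma))_\divisible\} \]
has measure zero.
\end{proposition}

\begin{proof}[Proof of Theorem~\textup{\ref{thm-main}}, assuming Proposition~\textup{\ref{prop-point}}]
Up to isomorphism, there are countably many triples $(K', A, P)$, where $K' \subset \Kbar$ is finite over $K$, $A$ is a torus or an abelian variety over $K'$, and $0 \neq P \in A(K')$.
So almost every $\sigma \in G_K$ avoids all the corresponding sets $D(P) \subset G_{K'}$.
Fix such a $\sigma$ and put $M = \Kbar(\sigma)$.

A torus or an abelian variety $A$ over $M$, together with a given point of $A(M)$, is defined over some $K' \subset M$, and then $\sigma \in G_{K'}$.
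Hence $A(M)_\divisible = 0$.
The same follows over every finite extension $L$ of $M$, because the Weil restriction from $L$ to $M$ of a torus or an abelian variety is again one and has the same group of rational points.

Now let $A$ be semiabelian over $L$, with toric part $T$ (cf.~\cite[Proposition~2.3]{OT}).
The group $A(L)_\divisible$ is divisible.
Indeed, for $P \in A(L)_\divisible$ and $k \ge 1$, the sets $\{Q \in j! \, A(L) \mid k Q = P\}$ are finite, nonempty, and decreasing in $j$, so they have a common element.
The image of $A(L)_\divisible$ in $(A / T)(L)$ is therefore zero.
Thus $A(L)_\divisible$ is a divisible subgroup of $T(L)$, and is zero as well.

Finally, let $(\sigma_1, \ldots, \sigma_e) \in G_K^e$ with $\sigma_1 = \sigma$.
Every finite extension $L'$ of $\Kbar(\sigma_1, \ldots, \sigma_e)$ lies in a finite extension $L$ of $M$, so $A(L')_\divisible \subset A(L)_\divisible = 0$ for every semiabelian variety $A$ over $L'$.
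\end{proof}

For the rest of this section, fix $K$, $A$, and $P$ as in Proposition~\ref{prop-point}, and put
\[ X_k = \{Q \in A(\Kbar) \mid k Q = P\}. \]
An element of $G_K$ lies in $D(P)$ if and only if it has a fixed point in each of the finite sets $X_k$.
In particular, $D(P)$ is closed.

Let $H$ be the group of all $h \in G_K$ that act on $A(\Kbar)_\tor$ as multiplication by some $u(h) \in \widehat{\ZZ}^{\times c}$.
It is a closed normal subgroup of $G_K$, and by (H) the continuous homomorphism
\[ u \colon H \to \widehat{\ZZ}^{\times c} = \prod_\ell \ZZ_\ell^{\times c} \]
is surjective.
Let $\nu$ be the Haar probability measure on $H$.
By Fubini's theorem and the invariance of $\mu$, every Borel set $D \subset G_K$ satisfies
\begin{equation}\label{eq-fubini}
\mu(D) = \int_{G_K} \nu(\{h \in H \mid h \sigma \in D\}) \, d\mu(\sigma).
\end{equation}

\subsection{Independence}

In this subsection, $P$ has infinite order.
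Let $\Omega$ be the set of primes $\ell > c + 1$ with $P \notin \ell A(K)$.
By (M), it contains all but finitely many primes.
Let $H_\ell$ be the group of permutations of $X_\ell$ induced by $H$.
An element $h \in H$ acts on $X_\ell$ by an affine map:
\[ h(Q + v) = h(Q) + u(h) v \qquad (Q \in X_\ell, \ v \in A[\ell]). \]
Taking the \textit{multiplier} $u(h) \bmod \ell$ gives an exact sequence
\[ 0 \to W_\ell \to H_\ell \to \FF_\ell^{\times c} \to 1, \]
where $W_\ell$ is a subspace of $A[\ell]$ acting by translations.

\begin{lemma}\label{lem-indep}
\textup{(1)} We have $W_\ell \neq 0$ for every $\ell \in \Omega$.

\textup{(2)} For every finite set $S \subset \Omega$, the map $H \to \prod_{\ell \in S} H_\ell$ is surjective.
\end{lemma}

\begin{proof}
Let $\ell \in \Omega$.
Since $\ell - 1 > c$, some $h \in H_\ell$ has multiplier $a \neq 1$.

(1) The map $h$ has exactly one fixed point $Q \in X_\ell$.
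If $W_\ell = 0$, then $H_\ell$ is abelian and so fixes $Q$.
Thus $Q$ is the unique fixed point of the normal subgroup $H$, and it is fixed by $G_K$.
This contradicts $P \notin \ell A(K)$.

(2) The commutator of $h$ with the translation by $w \in W_\ell$ is the translation by $(a - 1) w$.
Hence $W_\ell$ is the commutator subgroup of $H_\ell$.
Let $\Gamma$ be the image of $H$ in $\prod_{\ell \in S} H_\ell$.
Its commutator subgroup lies in $\prod_{\ell \in S} W_\ell$ and maps onto each factor.
The factors have pairwise coprime orders, so $\Gamma$ contains their product.
Since $\Gamma$ also maps onto $\prod_{\ell \in S} \FF_\ell^{\times c}$, it is the whole group.
\end{proof}

\begin{lemma}\label{lem-local}
Let $\ell \in \Omega$ and $\sigma \in E_\ell$.
The proportion of $h \in H_\ell$ for which $h \sigma$ has no fixed point in $X_\ell$ is at least $1 / \ell$.
\end{lemma}

\begin{proof}
A nonzero vector of $W_\ell$ has a nonzero component in some eigenspace of $\sigma$, say with eigenvalue $a \in \FF_\ell^{\times c}$.
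The sum of the other eigenspaces is $I = (a^{-1} \sigma - 1) A[\ell]$, so $W_\ell \not\subset I$.
Fix $Q \in X_\ell$.
If $h \in H_\ell$ has multiplier $a^{-1}$, then
\[ h \sigma (Q + v) - (Q + v) = (h \sigma Q - Q) + (a^{-1} \sigma - 1) v \qquad (v \in A[\ell]), \]
so $h \sigma$ has a fixed point if and only if $h \sigma Q - Q \in I$.
As $h$ runs over the elements with this multiplier, $h \sigma Q - Q$ runs once through a coset of $W_\ell$, and at most a fraction $1 / \ell$ of this coset lies in $I$.
The proportion in question is therefore at least $\frac{1}{\ell - 1} \left(1 - \frac{1}{\ell}\right) = \frac{1}{\ell}$.
\end{proof}

\subsection{Completion of the proof}

\begin{proof}[Proof of Proposition~\textup{\ref{prop-point}}]
We show that the integrand of~\eqref{eq-fubini} for $D = D(P)$ vanishes almost everywhere.

Suppose that $P$ has infinite order.
If $h \sigma \in D(P)$, then $h \sigma$ has a fixed point in every $X_\ell$.
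For fixed $\sigma$ and $\ell \in \Omega$, these conditions on $h$ are independent by Lemma~\ref{lem-indep}~(2).
So Lemma~\ref{lem-local} gives
\[ \nu(\{h \in H \mid h \sigma \in D(P)\}) \le \prod_{\ell \in \Omega \,:\, \sigma \in E_\ell} \left(1 - \frac{1}{\ell}\right). \]
By Proposition~\ref{prop-diag}, the product is zero for almost all $\sigma$.

Suppose that $P$ has finite order.
Replacing $P$ by a multiple can only enlarge $D(P)$, so we may assume that its order is a prime $\ell$.
If $h \sigma \in D(P)$, then for every $k$ the element $h \sigma$ fixes a point of $X_{\ell^k}$, and such a point has order $\ell^{k + 1}$.
The determinant of $h \sigma - 1$ on $T_\ell A$ is then divisible by every power of $\ell$, so it is zero.
Thus the $\ell$-component of $u(h)$ is a root of the nonzero polynomial $\det(X \sigma - 1 \mid T_\ell A)$.
This component is uniformly distributed in the infinite compact group $\ZZ_\ell^{\times c}$.
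Hence these $h$ form a set of measure zero, for every $\sigma$.
\end{proof}

This completes the proof of Theorem~\ref{thm-main}.

\section{Corollaries to the proof}\label{sec-cor}

\subsection{Finitely generated fields}

\begin{proof}[Proof of Corollary~\textup{\ref{cor-fg}}]
We have used only that $K$ is countable of characteristic zero and that (H), (F), and (M) hold over its finite extensions.
So it is enough to check these three facts for $K$ finitely generated over $\QQ$.
Extend $A$ to a torus or an abelian scheme over a finitely generated normal $\ZZ$-algebra $R$ with fraction field $K$.
Let $x$ be a point of $\operatorname{Spec} R$ whose residue field $k$ is a finite field or a number field.
A decomposition group at $x$ in $G_K$ surjects onto $G_k$.
For $\ell$ invertible in $k$, specialization identifies $T_\ell A$ with $T_\ell A_x$, compatibly with this surjection.

Taking for $x$ a closed point of $\operatorname{Spec}(R \otimes \QQ)$, we deduce (H) from the number field case.
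For (F), we use the lifts to decomposition groups of the Frobenius automorphisms at closed points of $\operatorname{Spec} R$.
The first part of (F) is then a statement about $A_x$ over a finite field, as before.
The density follows from Chebotarev's theorem for schemes of finite type over $\ZZ$~\cite[Theorem~7]{Serre65}: for a connected finite \'etale Galois cover of a nonempty open subscheme of $\operatorname{Spec} R[1 / \ell]$, every element of the Galois group is the Frobenius of a closed point.
Finally, (M) follows as in Section~\ref{sec-review}, since Mordell--Weil groups of abelian varieties over $K$ and unit groups of finitely generated normal domains are finitely generated~\cite[Chapters~6 and~2]{Lang}.
\end{proof}

\subsection{Application to torsion points}

The method also recovers the theorem for which Zywina's lower bound was devised.

\begin{corollary}[{Zywina~\cite{Zywina}, Jarden--Petersen~\cite{JP19}}]
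Let $A \neq 0$ be an abelian variety over a finitely generated field $K$ over $\QQ$.
For almost all $\sigma \in G_K$, there are infinitely many $\ell$ with $A(\Kbar(\sigma))[\ell] \neq 0$.
\end{corollary}

\begin{proof}
Fix $\sigma$ with $\theta(\sigma) = \infty$.
For $h \in H$, the event that $h \sigma$ has the eigenvalue $1$ on $A[\ell]$ depends only on $u(h) \bmod \ell$, and it has probability at least $1 / \ell$ if $\sigma \in E_\ell$.
These events are independent, so by the Borel--Cantelli lemma infinitely many of them occur for almost all $h$.
Now apply Proposition~\ref{prop-diag} and~\eqref{eq-fubini}.
\end{proof}

\end{document}
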